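\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\inflow}{\operatorname{in}}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt}

\title[The stability threshold for simple waves]{Shock formation in 1D conservation laws:\\The stability threshold for simple waves}
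\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study shock formation near an arbitrary simple wave of a 1D strictly hyperbolic system, with no smallness or nondegeneracy assumption. Stability is governed by an exponent $\sigma_*$ computed from a linear ODE. Shock formation is stable if $\sigma_*<1$ and unstable if $\sigma_*>1$, and the nonshocking derivatives are controlled by their initial size if and only if $\sigma_*<0$. This replaces a sufficient condition of Anderson, Chaturvedi, and Graham by a sharp one. We also show that the instability can remove the singularity altogether: for a $4\times4$ system of conservation laws, the data of a shocking simple wave are a $C^\infty$ limit of data with global smooth solutions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns strictly hyperbolic systems of $N\ge2$ equations on the line,
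\begin{equation}\label{eq:main}
\p_t\psi+A(\psi)\p_x\psi=0.
\end{equation}
The most explicit singular solutions of \eqref{eq:main} are simple waves. They are constant along one family of characteristics, and they break when these lines focus. We ask whether all nearby solutions break in the same way.

\subsection{Motivation}
Anderson, Chaturvedi, and Graham \cite{ACG} showed that they do when the wave belongs to the slowest or the fastest family, whatever its amplitude. For an intermediate family they assume ``mild nondegeneracy,'' which confines the characteristics that focus first to one short interval. The difficulty is that faster and slower waves can be reflected into one another many times inside an intermediate wave as it collapses. A formal computation in \cite[\S5.2]{ACG} indicates that such reflections could grow like a power of the time remaining.

This leaves two questions. Which simple waves are stable? And if a wave is unstable, must nearby solutions at least form some singularity at nearly the same time? We give a spectral criterion for the first and a negative answer to the second.

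\subsection{Setup}
We make two assumptions.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $A$ is smooth on a convex open set $\mathcal U\subset\R^N$ and has real eigenvalues $\lambda_1<\dots<\lambda_N$, with right eigenvectors $r_I$.
\item\label{H2} $\Theta$ is a simple wave of a family $I_0$ that first breaks at time $1$. That is, $\Theta_0=\Theta(0,\cdot)$ is smooth, $\Theta_0'$ is compactly supported and parallel to $r_{I_0}(\Theta_0)$, and $\hat\lambda:=\lambda_{I_0}\circ\Theta_0$ satisfies $\min\hat\lambda'=-1$.
\end{enumerate}
We need neither conservation form nor genuine nonlinearity beyond what \ref{H2} implies. Set
\[
g:=1+\hat\lambda'\ge0,\qquad K:=\{g=0\}.
\]
The characteristics issuing from an interval $J\subset K$ all meet in one point. Small waves of the other families in this fan have modes proportional to $(1-t)^{-z}$, where $z$ is an eigenvalue of a two-point boundary value problem on $J$. We let $\sigma_*\in[-\infty,\infty)$ be the supremum of $\operatorname{Re}z$ over all such $z$ and $J$; see Definition~\ref{def:sigma}.

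We compare solutions in \emph{eikonal coordinates}, which consist of time and the initial position of the $I_0$-characteristic.

\subsection{Main results}
We first state the stability criterion informally.

\begin{theorem}\label{thm:informal}
Assume \ref{H1} and \ref{H2}, and consider smooth data that are $\eps$-close to $\Theta_0$ in $C^1$.
\begin{enumerate}
\item If $\sigma_*<1$ and $\eps$ is small, the solution forms a shock at time $1+O(\eps)$. Until then it stays within $O(\eps)$ of $\Theta$ in eikonal coordinates.
\item If $\sigma_*>1$, then for every $\eps>0$ some such solution moves a fixed distance away from the range of $\Theta$ while it is still smooth.
\item The nonshocking components of $\p_x\psi$ are bounded by a fixed multiple of their initial size, for all solutions with $\eps$ small, if and only if $\sigma_*<0$.
\item If $\sigma_*<-k$ for an integer $k\ge0$ and $\eps$ is small, the solution obeys $C^k$ bounds in eikonal coordinates on its maximal development, up to a fixed time beyond the first shock.
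\end{enumerate}
\end{theorem}

The precise statements are Theorems~\ref{thm:stable} and \ref{thm:unstable}, which also describe the boundary of the development. Every wave treated in \cite{ACG} has $\sigma_*<0$. Moreover $\sigma_*=-\infty$ whenever $K$ has empty interior (Proposition~\ref{prop:criteria}).

In Section~\ref{sec:examples} we compute $\sigma_*$ for a $3\times3$ system. There, a wave is stable if its longest focusing interval is shorter than $\pi/2$ and unstable if it is longer. The same system shows that the threshold in (iv) cannot be raised. A variant shows that a strictly convex entropy does not prevent instability.

Our second result is that the shock itself can disappear.

\begin{theorem}\label{thm:global}
There is a system of four conservation laws $\p_t\psi+\p_x\mathcal F(\psi)=0$ on a convex open set $\mathcal U\subset\R^4$, uniformly strictly hyperbolic and with uniformly genuinely nonlinear second field, for which the following hold.
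\begin{enumerate}
\item There are a smooth simple wave $\Theta$ of the second family that breaks at time $1$, and solutions $\psi_\delta$ that are smooth on all of $[0,\infty)\times\R$, such that $\|\psi_\delta(0,\cdot)-\Theta_0\|_{C^k(\R)}\to0$ as $\delta\to0$ for every $k$. The $\psi_\delta$ take values in a fixed compact subset of $\mathcal U$. The profile $\Theta_0$ is a monotone front with exponentially decaying derivative.
\item For every $T<\infty$ there is a compactly supported simple wave that breaks at time $1$ and whose data are a limit in $C_c^\infty$ of data with smooth solutions on $[0,T]\times\R$.
\end{enumerate}
\end{theorem}

Three points remain open. Parts (i) and (ii) of Theorem~\ref{thm:informal} omit the value $\sigma_*=1$. The perturbations in part (ii) are smooth, but for a general system we only show that they are small in $C^1$. Finally, we do not know whether Theorem~\ref{thm:global} can hold for a system with a strictly convex entropy.

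\subsection{Related works}

\subsubsection{Shock formation}
Gradient blowup was proved by Lax \cite{Lax} for $2\times2$ systems and by John \cite{John} for small solutions of larger systems; see also \cite{Hor,CP}. Li, Xu, and Yin \cite{LXY} treat a class of large nondegenerate data for $N\times N$ systems, and Chen, Hu, and Shen \cite{CHS} study generic singularities of the 1D Euler equations. The work closest to ours is \cite{ACG}. We use its renormalized unknowns, which combine John's wave decomposition with Christodoulou's inverse foliation density \cite{Chr}. Our eigenvalue problem is the one suggested in \cite[\S5.2]{ACG}, posed on finite intervals with inflow conditions.

\subsubsection{Amplification by reflection}
Jenssen \cite{Jen} and Baiti and Jenssen \cite{BJ} constructed $3\times3$ systems in which repeated wave interactions make the amplitude blow up. Jenssen and Young \cite{JY} showed that a gradient catastrophe can drive such blowup in a solution that is smooth until that moment. The amplification mechanism is therefore known for particular systems, and the example in Section~\ref{sec:examples} is modeled on theirs. Conditions that limit reflections inside a strong rarefaction appear in work of Lewicka \cite{Lew}. To our knowledge, the general criterion and the removal of the singularity are new.

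\subsubsection{Linear theory}
That the spectrum determines growth for linear hyperbolic systems on an interval is due to Neves, Ribeiro, and Lopes \cite{NRL}; see also Lichtner \cite{Lic}. We need a version that tolerates rough perturbations of the principal part, and we prove it directly.

\subsubsection{Maximal developments}
Maximal developments of shocking Euler flows are studied in \cite{Chr,SV,ASY}. Eperon, Reall, and Sbierski \cite{ERS} showed that maximal developments in physical space need not be unique. We avoid this issue by defining the development in eikonal coordinates.

\subsection{Organization}
Section~\ref{sec:overview} sketches the arguments. Section~\ref{sec:structure} introduces the equations and the exponent, and Section~\ref{sec:statement} states the precise results. We prove linear estimates in Section~\ref{sec:estimates}, stability in Section~\ref{sec:stable}, and instability in Section~\ref{sec:unstable}. Section~\ref{sec:examples} contains examples, and Section~\ref{sec:global} proves Theorem~\ref{thm:global}. The last section is independent of the others.

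\section{Proof overview}\label{sec:overview}

\subsection{Stability}
Inside an exactly centered fan, the nonshocking derivatives solve a linear equation that is autonomous in the logarithm of the time remaining. A perturbation destroys the exact focusing, and at different scales different parts of the fan appear centered. For this reason $\sigma_*$ involves all subintervals of $K$.

Consider the shocking characteristics that cross the backward cone of a given point. Their labels form an interval, which shrinks as time increases. Its length is monotone and bounded, so time splits into boundedly many epochs in which the interval barely changes. Within an epoch we compare the solution with one autonomous model. Each change of epoch costs only a constant factor.

If $\sigma_*<1$, the resulting bound on the nonshocking derivatives is integrable in time. This suffices to control all other unknowns.

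\subsection{Instability}
Adding a growing mode to the data is not enough, because the mode can defocus the fan and switch off its own growth. We therefore adjust the initial spacing of the characteristics so that they focus in spite of the perturbation. A fixed point argument produces the adjustment.

\subsection{Removing the shock}
In Theorem~\ref{thm:global}, two fast waves amplify each other inside a collapsing Burgers fan. When they reach a threshold, they rotate the eigenvectors of the two slow fields by $\pi$. The rotation preserves genuine nonlinearity, but it turns the flux $v^2/2$ into $-v^2/2$, so the compression becomes a rarefaction. The fast waves carry this change outward before any part of the profile can break.

\section{Structure and geometry}\label{sec:structure}

We write $\lambda=\lambda_{I_0}$ and $r=r_{I_0}$, and let $l^I$ be the basis dual to $r_I$. The indices $i,j$ range over the families other than $I_0$. Vectors are measured in the maximum norm. Smooth data are assumed to have bounded derivatives.

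We use the classical local theory for solutions with values in a compact subset of $\mathcal U$; see \cite[Ch.~3]{Bre} and \cite[Ch.~4]{Hor}. Data with bounded, uniformly continuous derivative have a unique $C^1$ solution for times $|t|\le c/\|\p_x\psi(0)\|_\infty$. It is as smooth as the data, propagates at finite speed, and depends continuously on the data in $C^1$ on compact time intervals. We denote the lifespan by $t_*$.

\subsection{Renormalized equations}
By \cite{John}, the components $w^I=l^I\p_x\psi$ satisfy
\[
(\p_t+\lambda_I\p_x)w^I=\sum_{P,Q}\xi^I_{PQ}(\psi)w^Pw^Q,\qquad \xi^I_{II}=-\nabla\lambda_I\cdot r_I,\quad \xi^I_{PP}=0\ \text{ for }P\ne I.
\]
Define $x(\tau,u)$ by $\p_\tau x=\lambda(\psi)$ and $x(0,u)=u$, where $\tau=t$. Following \cite{ACG}, put
\[
\mu=\p_ux,\qquad \Phi=\mu w^{I_0},\qquad \phi=(w^i)_{i\ne I_0},\qquad D=\operatorname{diag}(D_i),\quad D_i=\lambda_i-\lambda .
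\]
Then $\p_\tau=\p_t+\lambda\p_x$, $\p_u=\mu\p_x$, and $\p_\tau\mu=\p_u[\lambda(\psi)]$. Hence
\begin{align}
\p_\tau\psi&=-\textstyle\sum_iD_i\phi^ir_i,\label{eq:psi}\\
\p_\tau\mu&=a\Phi+\mu\,b_1\cdot\phi,\label{eq:mu}\\
\p_\tau\Phi&=\Phi\,b_2\cdot\phi+\mu\,q[\phi,\phi],\label{eq:Phi}\\
\mu\p_\tau\phi+D\p_u\phi&=\Phi B\phi+\mu\,Q[\phi,\phi].\label{eq:phi}
\end{align}
Here $a=\nabla\lambda\cdot r$ and $B^i_j=\xi^i_{I_0j}+\xi^i_{jI_0}$. The vectors $b_1,b_2$ and the symmetric bilinear maps $q,Q$ are smooth functions of $\psi$. We also have the constraint
\begin{equation}\label{eq:constraint}
\p_u\psi=\Phi r+\mu\textstyle\sum_i\phi^ir_i .
\end{equation}
These equations hold for any labeling of the characteristics. We will need the converse.

\begin{lemma}\label{lem:converse}
A Lipschitz solution of \eqref{eq:psi}--\eqref{eq:phi} on $[\tau_0,\tau_1]\times\R$ with $\inf\mu>0$ that satisfies \eqref{eq:constraint} at $\tau_0$ defines a $C^1$ solution of \eqref{eq:main}.
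\end{lemma}

\begin{proof}
Let $Z$ be the difference of the two sides of \eqref{eq:constraint}. In $\p_\tau Z$, derivatives of $\phi$ appear only through the left side of \eqref{eq:phi}. So for almost every $u$ we have $\p_\tau Z=HZ+\Psi(\psi,\mu,\Phi,\phi)$, with $H$ bounded and $\Psi$ a function determined by $A$. Smooth solutions of \eqref{eq:main} have $Z=0$, and at a point they realize all values of $(\psi,\mu,\Phi,\phi)$ with $\mu>0$. Thus $\Psi=0$, and so $Z=0$. By \eqref{eq:mu}, the form $\mu\,du+\lambda\,d\tau$ is now closed. Taking it as $dx$, we obtain \eqref{eq:main} from \eqref{eq:psi} and \eqref{eq:constraint}.
\end{proof}

\subsection{The exponent}
Hats denote quantities associated with $\Theta$. We have $\hat\psi=\Theta_0(u)$ and $\hat\phi=0$, while $\hat\Phi$ and $\hat D$ depend only on $u$, and
\[
\hat\mu=1+\tau\hat\lambda'=1-\tau+\tau g,\qquad \hat\lambda'=a(\Theta_0)\hat\Phi .
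\]
Put $\hat B=\hat\Phi B(\Theta_0)$. On $K$, the linearization of \eqref{eq:phi} is $(1-\tau)\p_\tau\phi+\hat D\p_u\phi=\hat B\phi$. The \emph{inflow end} of an interval for the family $i$ is its left end if $i>I_0$ and its right end if $i<I_0$.

\begin{definition}\label{def:sigma}
For a compact interval $J$, let $\sigma(J)$ be the supremum of $\operatorname{Re}z$ over those $z\in\mathbb C$ for which
\begin{equation}\label{eq:eigen}
\hat Df'+zf=\hat Bf\ \text{ on }J,\qquad\text{each $f^i$ vanishes at its inflow end},
\end{equation}
has a nonzero solution. We use $\sup\emptyset=-\infty$ and set $\sigma_*:=\sup_{J\subset K}\sigma(J)$.
\end{definition}

\begin{proposition}\label{prop:criteria}
We have $\sigma_*=-\infty$ if $K$ has empty interior, if $I_0\in\{1,N\}$, or if one of the blocks $(\hat B^i_j)_{i<I_0<j}$ and $(\hat B^i_j)_{j<I_0<i}$ vanishes on $K$. Moreover, $\sigma_*<-k$ if all intervals in $K$ are shorter than a constant depending only on $k$ and on bounds for $\hat D^{-1}$ and $\hat B$ on $K$.
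\end{proposition}

\begin{proof}
The first case is trivial. In the next two, \eqref{eq:eigen} reduces to one or two successive initial value problems with zero data. Finally, if $\operatorname{Re}z\ge-k-1$, integrating each component from its inflow end gives $\|f\|_\infty\le C|J|e^{C(k+1)|J|}\|f\|_\infty$. This forces $f=0$ when $J$ is short.
\end{proof}

On $K$ we have $\hat\Phi=-1/a(\Theta_0)$. So the last assertion, with $k=0$, covers the mildly nondegenerate waves of \cite{ACG}.

\subsection{Developments}
A \emph{development} is a relatively open set $\cM\subset[0,\infty)\times\R$ containing $\{\tau=0\}$, together with a smooth solution $(x,\psi)(\tau,u)$ of
\[
\p_\tau x=\lambda(\psi),\qquad \mu\p_\tau\psi+(A-\lambda)\p_u\psi=0,\qquad \mu=\p_ux>0
\]
with the given data. We require every backward characteristic from $\cM$ to remain in $\cM$ until it reaches $\tau=0$. Vertical lines are characteristics, so $\cM$ is the region below a graph. The \emph{cone} of a point is the compact region between its backward $1$- and $N$-characteristics. Near a cone the map $(\tau,u)\mapsto(t,x)$ is injective, and $\psi$ is an ordinary solution of \eqref{eq:main}.

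Two developments agree where both are defined. Indeed, move a vertex up a vertical segment common to both. The set of heights at which the two cones, and the solutions on them, coincide is closed by continuity and open by local uniqueness. The union of all developments is therefore the unique maximal one, which we denote by $\cM$. It contains the strip $\{\tau<t_*\}$.

\section{Stability and instability statements}\label{sec:statement}

Throughout, we assume \ref{H1} and \ref{H2}, take $\psi(0,\cdot)$ smooth, and write $\eps=\|\psi(0,\cdot)-\Theta_0\|_{C^1}$. Note that $\|\phi(0)\|_\infty\ls\eps$.

\begin{theorem}\label{thm:stable}
Suppose $\sigma_*<1$, and fix $\sigma\in[0,1)$ with $\sigma>\sigma_*$. There is $C>0$ such that the following hold for all sufficiently small $\eps$.
\begin{enumerate}
\item We have $|t_*-1|\le C\eps$, and for $\tau<t_*$,
\[
|\psi-\Theta_0(u)|+|\mu-\hat\mu|\le C\eps,\qquad |\phi|\le C(t_*-\tau)^{-\sigma}\|\phi(0)\|_\infty .
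\]
\item The function $\mu$ extends continuously to $\tau=t_*$ and vanishes somewhere on that line. At every such zero $u_*$ we have $g(u_*)\le C\eps$, and along $u=u_*$,
\[
\p_x[\lambda(\psi)]=-\frac{1+O(\eps)}{t_*-t}.
\]
\end{enumerate}
Suppose in addition that $\sigma_*<-k$ for an integer $k\ge0$. Then there is $\delta>0$ such that the following hold on $\cM_\delta:=\cM\cap\{\tau<1+\delta\}$ for all sufficiently small $\eps$.
\begin{enumerate}[resume]
\item The $C^k_{\tau,u}(\cM_\delta)$ norm of $(\psi,\mu,\Phi,\phi)$ is bounded in terms of $A$, $\Theta$, $k$, and $\|\psi(0,\cdot)\|_{C^{k+1}}$.
\item Let $1<I_0<N$. The future boundary of $\cM_\delta$ is a Lipschitz graph over the $u$-axis, to which $\psi$ and $\mu$ extend continuously. Each of its points with $\tau<1+\delta$ is either a zero of $\mu$ (a preshock), or is joined to an earlier zero of $\mu$ by a $1$- or $N$-characteristic lying in the boundary (a Cauchy horizon).
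\item Let $1<I_0<N$, and suppose that $\lambda_1(\Theta)+c\le F\le\lambda_N(\Theta)-c$ for $t<1$, for some $c>0$ and some smooth $F(t,x)$ with bounded derivatives. Then $\cM_\delta$ embeds in the $(t,x)$-plane, and its image has Lipschitz future boundary.
\end{enumerate}
\end{theorem}

The hypothesis in (v) is the graphical condition of \cite{ACG}, which we use nowhere else. For the boundary in the extremal case, see \cite{ACG}.

\begin{theorem}\label{thm:unstable}
In each case below there are smooth data with $\eps$ arbitrarily small and a time $t_1<t_*$ with the stated property.
\begin{enumerate}
\item If $\sigma_*\ge0$ and $M>0$ is given: $\|\phi(t_1)\|_\infty>M\|\phi(0)\|_\infty$.
\item If $\sigma_*>0$ and $M>0$ is given: $\|\phi(t_1)\|_\infty>M$.
\item If $\sigma_*>1$: $\sup_x\operatorname{dist}(\psi(t_1,x),\Theta_0(\R))\ge c$, where $c>0$ depends only on $A$ and $\Theta$.
\end{enumerate}
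\end{theorem}

These two results contain Theorem~\ref{thm:informal}, since we may take $\sigma=0$ when $\sigma_*<0$.

\section{Hyperbolic estimates}\label{sec:estimates}

\subsection{Transport along the shocking characteristics}
Once $\phi$ is given, \eqref{eq:psi}--\eqref{eq:Phi} are ODEs for each fixed $u$.

\begin{lemma}\label{lem:transport}
Let $0\le T_0\le T_1\le T\le2$. Suppose \eqref{eq:psi}--\eqref{eq:Phi} hold on $[T_0,T_1]$ with $|\phi|\le e(\tau)$, and $|\psi-\Theta_0|+|\Phi-\hat\Phi|\le\eps_1$ at $T_0$. Put
\[
\fe(\tau)=\eps_1+\int_{T_0}^\tau e+\sup_{T_0\le\tau'\le\tau}(T-\tau')e(\tau').
\]
If $\fe(T_1)$ is small, then $|\psi-\Theta_0|\ls\fe$, $|\Phi-\hat\Phi|\ls\fe+|\mu|\int_{T_0}^\tau e^2$, and
\begin{equation}\label{eq:mu-formula}
\mu=\mu_\flat\cdot\big[\mu(T_0)+(\tau-T_0)\hat\lambda'+E\big],\qquad |\mu_\flat-1|+|\p_\tau E|\ls\fe,\quad E(T_0)=0 .
\end{equation}
The functions $\mu_\flat$ and $E$ do not depend on $\mu(T_0)$, and $E=0$ if $\Phi(T_0)=\hat\Phi=0$.
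\end{lemma}

\begin{proof}
The bound on $\psi$ follows from \eqref{eq:psi}. Equations \eqref{eq:mu}--\eqref{eq:Phi} are linear in $(\mu,\Phi)$. Let $(\mu_\flat,\Phi_\flat)$ be the solution with data $(1,0)$. Since $\int_{T_0}^\tau\int_{T_0}^{\tau'}e^2\le\fe(\tau)^2$, integration gives $|\Phi_\flat|\ls\sup|\mu_\flat|\int e^2$ and $|\mu_\flat-1|\ls\fe\sup|\mu_\flat|$. Hence $\mu_\flat=1+O(\fe)$.

By Liouville's formula, the Wronskian $W=\mu_\flat\Phi-\Phi_\flat\mu$ is independent of $\mu(T_0)$ and equals $(1+O(\fe))\Phi(T_0)$. The lemma follows from $\Phi=(W+\Phi_\flat\mu)/\mu_\flat$ and $\p_\tau(\mu/\mu_\flat)=aW/\mu_\flat^2$.
\end{proof}

\subsection{The model problem}
All intervals in the rest of this section lie in a fixed compact interval $I_*$ containing $\operatorname{supp}\Theta_0'$. Put $\gamma=\hat D^{-1}$ and $\beta=\hat D^{-1}\hat B$. In the time $s=-\log(1-\tau)$, the linearized equation on $K$ is
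\begin{equation}\label{eq:model}
\p_uf+\gamma\p_sf=\beta f .
\end{equation}
For any compact interval $J$, let $\cS_J(s)$ be the solution operator of \eqref{eq:model} on $L^\infty(J)$ with zero inflow values, defined by integration along characteristics. Its norms on $L^\infty$ and $L^1$ are $\ls e^{Cs}$. Replacing $\beta$ by $\beta+k\gamma$ multiplies it by $e^{ks}$.

We write $\inflow_J(f)$ for the supremum, over $i$ and over the times under consideration, of $|f^i|$ at its inflow end of $J$. Let $L_0=2+|I_*|\max|\gamma_i|$.

\begin{lemma}\label{lem:shadow}
Let $L\ge L_0$, and let $f$ be a Lipschitz solution of $\p_uf+\tilde\gamma\p_sf=\beta f+h$ on $[0,L]\times J$. Assume that $\tilde\gamma$ is diagonal with the same signs as $\gamma$, that $\tilde\gamma$, $\p_s\tilde\gamma$, and $h$ are continuous, and that $|\tilde\gamma-\gamma|+|\p_s\tilde\gamma|\le\omega(u)$ with $\|\omega\|_{L^1(J)}\le1$. Then
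\[
\|f(L)-\cS_J(L)f(0)\|_\infty\ls_L\cE:=\|\omega\|_{L^1}\|f\|_\infty+\int_J\sup_s|h|\,du+\inflow_J(f).
\]
Moreover, for bounded $f_0$, the function $\cS_J(s)f_0$ is Lipschitz on $[L_0,L]\times J$ with constant $\ls_L\|f_0\|_\infty$. The constants do not depend on $J$. The same holds with $\beta+k\gamma$ and $e^{ks}\cS_J(s)$.
\end{lemma}

\begin{proof}
We first compare primitives. Let $\bar f=\cS_J(s)f(0)$, $F=\int_0^sf$, and $\bar F=\int_0^s\bar f$. Integrating the equation by parts in $s$, we find
\begin{equation}\label{eq:primitive}
\p_uF+\gamma\p_sF=\beta F+\gamma f(0,u)+R,\qquad\int_J\sup_s|R|\,du\ls_L\cE .
\end{equation}
The function $\bar F$ solves the same equation with $R=0$. The difference has zero initial data and inflow at most $L\cE$, so Gr\"onwall's inequality gives $|F-\bar F|\ls_L\cE$.

Next we recover $f(L)$ from $F$. Fix $i$ and $u_1\in J$, and let $u_0$ be the inflow end for $i$. Let $s=\pi(u)$ and $s=\bar\pi(u)$ be the perturbed and model $i$-characteristics through $(L,u_1)$. Then $|\pi-\bar\pi|\le\|\omega\|_{L^1}$, so both stay in the strip until they reach $u_0$. Put $m(u)=\exp\int_u^{u_1}\beta^i_i$. Integration along $\pi$ gives
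\[
f^i(L,u_1)=\sum_{j\ne i}\int_{u_0}^{u_1}m\,\beta^i_j\,f^j(\pi(u),u)\,du+O(\cE).
\]
On the other hand, \eqref{eq:primitive} yields
\[
\frac{d}{du}F^j(\pi(u),u)=(\tilde\gamma_i-\gamma_j)f^j+(\beta F)^j+\gamma_jf^j(0,u)+R^j .
\]
By strict hyperbolicity, $m_j:=m\beta^i_j/(\gamma_i-\gamma_j)$ is smooth. Integrating by parts, we obtain
\begin{equation}\label{eq:recover}
f^i(L,u_1)=\sum_{j\ne i}\Big\{\big[m_jF^j\big]_{u_0}^{u_1}-\int_{u_0}^{u_1}\big(m_j'F^j+m_j(\beta F)^j+m_j\gamma_jf^j(0,u)\big)du\Big\}+O_L(\cE),
\end{equation}
with $F$ evaluated on $\pi$. The same identity holds for $\bar f,\bar F,\bar\pi$ with no error. This is clear for data in $C_c^\infty(\operatorname{int}J)$, and it follows for bounded data by bounded almost everywhere approximation. Since $|F(\pi,u)-\bar F(\bar\pi,u)|\ls_L\cE$, subtracting the two identities proves the estimate.

Finally, $\bar F$ is Lipschitz. So the exact form of \eqref{eq:recover} shows that $\bar f(s,\cdot)$ is Lipschitz for $s\ge L_0$, and \eqref{eq:model} then bounds $\p_s\bar f$.
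\end{proof}

\begin{lemma}\label{lem:spectral}
For $L\ge L_0$, the operator $\cS_J(L)$ is compact and has spectral radius $e^{\sigma(J)L}$. If $\sigma_*>-\infty$, it equals $\operatorname{Re}z$ for an eigenvalue $z$ on some $J\subset K$. For each $\sigma>\sigma_*$ there are $L\ge L_0$ and $\rho>0$ such that $\|\cS_J(L)\|\le\frac12e^{\sigma L}$ for all $J\subset\{g\le\rho\}$.
\end{lemma}

\begin{proof}
Compactness follows from the Lipschitz bound in Lemma~\ref{lem:shadow}. A solution of \eqref{eq:eigen} satisfies $\cS_J(s)f=e^{zs}f$. Conversely, the eigenspace of a nonzero eigenvalue of $\cS_J(L)$ is finite dimensional. The semigroup preserves it and is continuous on it, being strongly continuous in $L^1$. So it contains some $f\neq0$ with $\cS_J(s)f=e^{zs}f$ for all $s$, and this $f$ solves \eqref{eq:eigen}. This identifies the spectral radius, and it shows that $\sigma(J)$ is attained when it is finite.

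The norm $\|\cS_J(L)\|$ is continuous in the endpoints of $J$. Indeed, it can be computed on data in $C_c^\infty(\operatorname{int}J)$. Near an interval of positive length, rescale $u$ affinely and apply Lemma~\ref{lem:shadow}. Near a point, integration from the inflow ends gives $\|\cS_J(L)\|\ls_L|J|$. Hence $\sigma(J)=\inf_{L\ge L_0}L^{-1}\log\|\cS_J(L)\|$ is upper semicontinuous. It therefore attains its maximum on the compact set of intervals $J\subset K$, points included.

Take $\sigma'\in(\sigma_*,\sigma)$. For each $J_0\subset K$ there is $L'$ with $\|\cS_J(L')\|<e^{\sigma'L'}$ for all $J$ near $J_0$. Finitely many of these neighborhoods cover all $J\subset\{g\le\rho\}$ if $\rho$ is small. The semigroup property gives $\|\cS_J(s)\|\ls e^{\sigma's}$ uniformly in such $J$. Now take $L$ large.
\end{proof}

\subsection{Nearly focusing equations}
We next consider Lipschitz solutions of
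\begin{equation}\label{eq:linear}
\p_uf+\mu D^{-1}\p_\tau f=\tilde\beta f+h
\end{equation}
on a subset of a rectangle $[T_0,T_1]\times I$. We fix $T\ge T_1$ and write
\[
d=T-\tau,\qquad s=\log\frac{T-T_0}{d}.
\]

\begin{condition}[with parameters $k$ and $\eta$]\label{cond}
The matrix $D$ is diagonal and $\mu>0$. The functions $\mu,D,\p_\tau\mu,\p_\tau D,\tilde\beta,h$ are continuous. For some $\tilde e(\tau)\ge0$ with $d\,\tilde e\le\eta$ and $\int\tilde e\le\eta$,
\[
|D-\hat D|\le\eta,\qquad|\p_\tau D|\le\tilde e,\qquad|\p_\tau\mu+1|+|\tilde\beta-\beta-k\gamma|\le\eta+\mu\tilde e .
\]
\end{condition}

A \emph{past set} is a set $\Omega=\{(\tau,u):u\in J(\tau)\}$, where the closed intervals $J(\tau)\subset I$ shrink continuously, which backward characteristics can leave only through the bottom or the sides of the rectangle. We record three consequences of Condition~\ref{cond}, valid for $\eta\le\theta\ll1$.

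\smallskip
\noindent\textbf{(a) Short times.} Where $\mu\ge d/2$, we have $|df^i/ds|\ls|f|+|h|$ along $i$-characteristics. On a rectangle or past set of $s$-duration $L$ in this region, $f$ is therefore bounded by $C_L$ times its initial values, its inflow, and $\sup|h|$.

\smallskip
\noindent\textbf{(b) Comparison with the model.} Let $L\ge L_0$, and suppose that $\int_J\sup_{[s,s+L]}|\mu/d-1|\,du\ls\theta$. Then, with suprema over $[s,s+L]\times J$,
\begin{equation}\label{eq:step}
\|f(s+L)-e^{kL}\cS_J(L)f(s)\|_{L^\infty(J)}\ls_L\theta\sup|f|+\inflow_J(f)+\sup|h| .
\end{equation}
Indeed, in the variable $s$ we have $\tilde\gamma=\mu D^{-1}/d$ and
\[
\p_s\tilde\gamma=D^{-1}(\p_\tau\mu+\mu/d)-\mu D^{-2}\p_\tau D .
\]
Since $\mu\tilde e\le\eta\mu/d$, each of $\tilde\gamma-\gamma$, $\p_s\tilde\gamma$, and $\tilde\beta-\beta-k\gamma$ is $O(\eta+|\mu/d-1|)$. So Lemma~\ref{lem:shadow} applies.

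\smallskip
\noindent\textbf{(c) Thin collars.} Suppose that on some time interval the slices of a past set $\Omega$ contain $J$ and satisfy $|J(\tau)\setminus J|\le\theta$. Let $\cA$ bound $|f|$ on the first slice, $\inflow_I(f)$, and $|h|$. Let $\cN(\tau)$ be the supremum of $|f|$ on $\Omega$ from the first slice up to time $\tau$. Then, up to time $\tau$,
\begin{equation}\label{eq:collar}
\inflow_J(f)\ls\cA+\theta\cN(\tau),\qquad\cN(\tau)\ls\cA+\sup_{\tau'\le\tau}\|f(\tau')\|_{L^\infty(J)} .
\end{equation}
To see this, follow a characteristic backward in $\Omega$ outside $J$. Along it $\mu|du|=|D_i\,d\tau|$, so $\int|\tilde\beta||du|\ls\theta$ and $f^i$ changes by $O(\cA+\theta\cN)$. It ends on the first slice, on $\p I$, or on $\p J$. The last case is impossible if it starts from its inflow end of $J$. Absorbing $\theta\cN$ gives \eqref{eq:collar}. In the same way, $\cN\ls\cA$ if the slices have length at most $\theta$.

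\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
Let $k\ge0$, $\sigma\ge0$, and $\sigma>\sigma_*+k$. There are $\rho,\eta,C>0$ with the following property. Let $I\subset\{g\le\rho\}$, and suppose \eqref{eq:linear} and Condition~\ref{cond} hold on $[T_0,T]\times I$. Then
\[
|f(\tau,u)|\le C\Big(\frac{T-T_0}{T-\tau}\Big)^{\sigma}\cD,\qquad\cD:=\|f(T_0)\|_\infty+\inflow_I(f)+\|h\|_\infty .
\]
If $\sigma=0$, the same is true with the rectangle replaced by any past set in it.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:spectral}, choose $L$ and $\rho$ so that $\|e^{kL}\cS_J(L)\|\le\frac12e^{\sigma L}$ for all $J\subset\{g\le\rho\}$. We will take $\theta$ small depending on $L$, and $\eta\le\theta$. Integrating the bound on $\p_\tau\mu$ backward from $T$ gives
\begin{equation}\label{eq:mu-shape}
\mu(\tau,u)=(1+O(\eta))\big(d+\mu(T,u)\big).
\end{equation}
In particular, (a) applies everywhere. Fix $u_0\in I$ and set
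\[
J(\tau)=\Big\{u\in I:\Big|\int_{u_0}^u\mu(T,u')\,du'\Big|\le C_0d\Big\}.
\]
Along characteristics, $\mu(T,u)|du|\le2|D_i\,d\tau|$. So these intervals form a past set for a fixed large $C_0$. They shrink to $\{u_0\}$.

We now use $s$ as the time variable. Divide $[0,\infty)$ into at most $1+|I_*|/\theta$ epochs, on each of which $|J(s)|$ drops by at most $\theta$. Consider an epoch beginning at $s_1$, and let $\cA=\cD+\|f(s_1)\|_{L^\infty(J(s_1))}$. It suffices to show that $\cN(s)\ls_{L,\theta}e^{\sigma(s-s_1)}\cA$ on this epoch. On the last epoch this follows from (c), because the slices have length at most $\theta$.

For any other epoch $[s_1,s_2]$, put $J=J(s_2)$ and $\bar s=s_2-\log(1/\theta)$. Times after $\bar s$ are covered by (a), so we may assume $\bar s>s_1$ and work on $[s_1,\bar s]$. There, \eqref{eq:mu-shape} and the definition of $J$ give
\[
\int_J\sup_{[s_1,\bar s]}|\mu/d-1|\,du\ls\eta+e^{\bar s-s_2}\ls\theta .
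\]
Let $Y=\max_{[s_1,\bar s]}e^{-\sigma(s-s_1)}\|f(s)\|_{L^\infty(J)}$. Since $\sigma\ge0$, \eqref{eq:collar} shows that up to time $s$,
\[
\cN(s)\ls e^{\sigma(s-s_1)}(\cA+Y),\qquad\inflow_J(f)\ls e^{\sigma(s-s_1)}(\cA+\theta Y).
\]
For $s\le s_1+L$ apply (a) on $J$, and for larger $s$ apply \eqref{eq:step} on $[s-L,s]$. We obtain $Y\le\frac12Y+C_L(\cA+\theta Y)$. If $C_L\theta\le\frac14$, then $Y\le4C_L\cA$. This proves the bound on rectangles.

Now let $\sigma=0$ and let $\Omega$ be a past set. Divide time into epochs on which the length of its slices drops by at most $\theta'$. On an epoch $[\tau_1,\tau_2]$, the rectangle $[\tau_1,\tau_2]\times J(\tau_2)$ lies in $\Omega$. The bound just proved and \eqref{eq:collar} give $\cN\le C'(\cA+\theta'\cN)$, where $C'$ is independent of $\theta'$ provided $\eta\le\theta'$. Take $\theta'\le1/(2C')$, decrease $\eta$ accordingly, and iterate over the epochs.
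\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
Let $J\subset K$, $k\ge0$, and $0<\sigma<\sigma(J)+k$. There are $\eta,c,L>0$, an interval $I\subset\{g\le\eta/2\}$ with $J\subset\operatorname{int}I$, and a nonzero $f_0\in C_c^\infty(\operatorname{int}I)$ with the following property.

Let $1-\tau_1=e^{-nL}(1-\tau_0)>0$ for an integer $n\ge1$. Suppose \eqref{eq:linear} and Condition~\ref{cond} hold on $[\tau_0,\tau_1]\times I$ with $T=1$ and $h=0$. Suppose also that $|\mu/d-1|\le\eta$ on $J$, that $f(\tau_0)=f_0$, and that $f$ vanishes on $\p I$. Then for some $i$ and some $u\in J$,
\[
(1-\tau_1)^\sigma|f^i(\tau,u)|\ge c\sup_{[\tau_0,\tau_1]\times I}d^{\sigma}|f|\qquad\text{whenever }0\le\tau_1-\tau\le c(1-\tau_1).
\]
\end{proposition}

\begin{proof}
Let $\Pi$ be the spectral projection of $\cS_J(L_0)$ for its eigenvalues of largest modulus. If $L$ is a large multiple of $L_0$ and $S=e^{kL}\cS_J(L)$, there is $\Lambda\ge e^{\sigma L}$ such that
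\[
\|S\Pi f\|\ge2\Lambda\|\Pi f\|,\qquad\|S(1-\Pi)f\|\le\tfrac12\Lambda\|(1-\Pi)f\| .
\]
Take $\theta$ small depending on $L$, let $\eta=\theta$, and choose $I$ with $|I\setminus J|\le\theta$. Functions in the range of $\Pi$ are Lipschitz and have zero inflow values. We approximate a real one of norm $1$ on $J$ by some $f_0\in C_c^\infty(\operatorname{int}I)$ with $|f_0|\le2$. We arrange that each $f_0^i$ vanishes beyond its inflow end of $J$, and that $\|(1-\Pi)f_0\|\le\frac12\le\|\Pi f_0\|$.

Let $f_m$ be the restriction of $f$ to $J$ at $s=mL$, and let $a_m=\|\Pi f_m\|$. By the choice of $f_0$, the term $\cA$ is absent from the first bound in \eqref{eq:collar}. Hence (a), (b), and (c) give
\[
\cN((m+1)L)\ls_L\max_{m'\le m}\|f_{m'}\|,\qquad\|f_{m+1}-Sf_m\|\ls_L\theta\max_{m'\le m}\|f_{m'}\| .
\]
For small $\theta$, induction yields $\|(1-\Pi)f_m\|\le a_m$ and $a_{m+1}\ge\Lambda a_m$. Consequently $\cN(s)\ls_Le^{\sigma(s-nL)}a_n$ for $s\le nL$.

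Choose $i$ and $u$ with $|f_n^i(u)|=\|f_n\|\gtrsim a_n$. For $nL-1\le s\le nL$, \eqref{eq:step} shows that $f$ is within $O_L(\theta a_n)$ of the model solution started from $f_{n-1}$. By Lemma~\ref{lem:shadow}, the latter has Lipschitz constant $O_L(a_n)$. So $|f^i(s,u)|\gtrsim a_n$ on an $s$-interval of fixed length ending at $nL$.
\end{proof}

\section{Proof of stability}\label{sec:stable}

We prove Theorem~\ref{thm:stable}. For (i) and (ii), take $\rho$ and $\eta$ from Proposition~\ref{prop:upper} with the given $\sigma$ and with $k=0$. For the remaining parts, take values that work for $\sigma=0$ and for each of $0,\dots,k$. We may assume $\rho\le\eta/2$, and we choose $\delta\ll\rho^2$.

For $\tau\le1+\delta$, the function $\hat\mu$ is bounded below on $\{\tau\le1-\delta\}\cup\{g\ge\rho/2\}$. If $\mu$ is close to $\hat\mu$, characteristics in $\{g\ge\rho/2\}$ have speed $|du/d\tau|\ls1/\rho$. By the choice of $\delta$, it follows that $\mu$ is bounded below on the whole domain of dependence of
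\[
\mathcal R:=\{\tau\le1-\delta\}\cup\{g\ge\rho\}.
\]

\subsection{Shock formation}
Let $T<\min\{t_*,1+\delta\}$, and make the bootstrap assumption
\[
|\phi|\le e(\tau):=\eps^{3/4}(T-\tau)^{-\sigma}\quad\text{on }[0,T)\times\R .
\]
As $\sigma<1$, Lemma~\ref{lem:transport} applies with $\fe\ls\eps^{3/4}$. It gives $|\psi-\Theta_0|+|\mu-\hat\mu|\ls\fe$. Now $\phi$ solves \eqref{eq:linear} with $h=0$ and
\begin{equation}\label{eq:beta}
\tilde\beta=D^{-1}\big(\Phi B+\mu Q[\phi,\cdot\,]\big).
\end{equation}
Put $\tilde e=C(e+\int_0^\tau e^2)$ with $C$ large. Lemma~\ref{lem:transport}, \eqref{eq:psi}, and \eqref{eq:mu} imply
\begin{equation}\label{eq:verify}
|\p_\tau D|\le\tilde e,\qquad|\p_\tau\mu-\hat\lambda'|+|\tilde\beta-\beta|\le C\fe+\mu\tilde e,\qquad d\,\tilde e+\int\tilde e\ls\sup\fe .
\end{equation}
On the domain of dependence of $\mathcal R$ we have $|\tilde\beta|/\mu\ls1+\tilde e$. So Gr\"onwall's inequality gives $|\phi|\ls\|\phi(0)\|_\infty$ on $\mathcal R$.

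If $T>1-\delta$, let $I$ be a component of $\{g\le\rho\}$. By \eqref{eq:verify}, Condition~\ref{cond} holds on $[1-\delta,T]\times I$ for small $\eps$. The bottom and sides of this rectangle lie in $\mathcal R$. Proposition~\ref{prop:upper} therefore gives
\[
|\phi|\ls(T-\tau)^{-\sigma}\|\phi(0)\|_\infty\ls\eps(T-\tau)^{-\sigma}\quad\text{on }[0,T)\times\R .
\]
This improves the bootstrap assumption. Since $\sup(T-\tau)^\sigma|\phi|$ is continuous in $T$, the bound holds for all $T<\min\{t_*,1+\delta\}$. We may now take $e=C\eps(T-\tau)^{-\sigma}$, so that $\fe\ls\eps$. On $K$ we have $0<\mu=1-\tau+O(\eps)$, whence $t_*\le1+C\eps$. Letting $T\nearrow t_*$ proves the pointwise estimates in (i).

By \eqref{eq:verify}, $|\p_\tau\mu|\ls1+\tilde e$, which is integrable. Hence $\mu$ converges uniformly as $\tau\nearrow t_*$. If the limit had no zero, it would be bounded below. Then $\|\p_x\psi\|_\infty\ls1+\tilde e$ would be integrable in time, whereas the local theory requires $\|\p_x\psi\|_\infty\ge c/(t_*-t)$. So $\mu(t_*,u_*)=0$ for some $u_*$.

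At any such point, $1-t_*+t_*g(u_*)=O(\eps)$. This gives $t_*\ge1-C\eps$ and $g(u_*)\ls\eps$. Along $u=u_*$, \eqref{eq:mu-formula} yields $\mu=(1+O(\eps))(t_*-\tau)$, and then \eqref{eq:verify} yields $\p_\tau\mu=-1+O(\eps)$. Since $\p_x[\lambda(\psi)]=\p_\tau\mu/\mu$, parts (i) and (ii) follow.

\subsection{Eikonal regularity}
Suppose $\sigma_*<-k$. Assume that $|\phi|\le\eps^{3/4}$ on the cone of a point of $\cM_\delta$. The intersection of this cone with $\{\tau\ge1-\delta,\ u\in I\}$ is a past set. So the preceding argument with $\sigma=0$ gives $|\phi|\ls\eps$ on the cone. Raising the vertex continuously from $\tau=0$, we conclude that
\[
|\phi|+|\psi-\Theta_0|+|\mu-\hat\mu|+|\Phi-\hat\Phi|\ls\eps\quad\text{on }\cM_\delta .
\]

Write $X=(\psi,\mu,\Phi)$. By \eqref{eq:psi}--\eqref{eq:Phi}, $\p_\tau^mX$ is a smooth function of $X,\phi,\dots,\p_\tau^{m-1}\phi$. Hence $f=\p_\tau^m\phi$, for $1\le m\le k$, solves \eqref{eq:linear} with
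\begin{equation}\label{eq:commuted}
\tilde\beta=D^{-1}\big(\Phi B+2\mu Q[\phi,\cdot\,]\big)-m\,\p_\tau(\mu D^{-1})
\end{equation}
and with $h$ a smooth function of the same lower order quantities. On $\{g\le\rho\}$ we have $\tilde\beta=\beta+m\gamma+O(\rho+\eps)$. Thus Condition~\ref{cond} holds with parameter $m$, provided $\rho$ was chosen small compared with $\eta/k$. Gr\"onwall's inequality on $\mathcal R$ and Proposition~\ref{prop:upper} now bound $\p_\tau^m\phi$ on every cone, by induction on $m$.

For mixed derivatives we induct on the number $n$ of $u$-derivatives, keeping the total order at most $k$. Equation \eqref{eq:phi} expresses $\p_u^n\p_\tau^m\phi$ in terms of quantities with fewer $u$-derivatives. Then $\p_u^nX$ solves a linear ODE in $\tau$ with bounded coefficients and source, which controls it and its $\tau$-derivatives. This proves (iii).

\subsection{The boundary of the development}
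Let $1<I_0<N$. Every cone then opens to both sides, and its sides have slope $|d\tau/du|\ls\mu\ls1$. Since $\cM_\delta$ contains the cone of each of its points, its future boundary is a Lipschitz graph. The functions $\psi$ and $\mu$ are uniformly Lipschitz in $\tau$, so they extend continuously to this graph.

Let $P$ be a boundary point with $\tau<1+\delta$. Let $\mathcal C$ be the closure of the union of the cones with vertex directly below $P$. Its sides are the backward $1$- and $N$-characteristics from $P$, and the rest of $\mathcal C$ lies in $\cM$.

Suppose that $\mu>0$ on $\mathcal C$. Then $\p_x\psi$ is bounded there. We solve repeatedly from slightly enlarged time slices of $\mathcal C$, with a uniform time step, and so extend the solution to a neighborhood of $\mathcal C$. This neighborhood contains a slightly higher cone, which contradicts maximality. Hence $\mu(P')=0$ at some point $P'$ on a side of $\mathcal C$. No point of that side between $P'$ and $P$ lies in $\cM$, for otherwise $P'$ would as well. This proves (iv).

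In the setting of (v), we have $\lambda_1(\psi)+c/2\le F\le\lambda_N(\psi)-c/2$ on $\cM_\delta$ once $\delta$ and $\eps$ are small. So backward integral curves of $\p_t+F\p_x$ lift to curves that stay inside cones. If two points of $\cM_\delta$ have the same image, their lifted curves reach the same point of $\{\tau=0\}$, and hence coincide. Thus $\cM_\delta$ embeds. In coordinates that straighten $\p_t+F\p_x$, its image contains a backward cone of fixed aperture about the vertical at each point. It is therefore the region below a Lipschitz graph. \qed

\section{Proof of instability}\label{sec:unstable}

We prove Theorem~\ref{thm:unstable}. We first isolate an interval $J\subset K$. Take a small $\chi\in C_c^\infty(\R)$ with $\chi\ge0$ that vanishes on $J$ and is positive on $K\setminus J$. The formulas
\[
\psi=\Theta_0(u),\qquad x=u+\int_0^u\chi+\tau\hat\lambda(u)
\]
define a simple wave $\Theta^\sharp$ whose data are as close to $\Theta_0$ as we wish. We keep the label $u$. Then $\Theta^\sharp$ has the same $\hat\Phi,\hat D,\hat B$ as $\Theta$, and its inverse density is $\mu^\sharp=\hat\mu+\chi\ge1-\tau$. We have $\mu^\sharp=1-\tau$ on $J$, while off $J$ it stays positive up to and including $\tau=1$. It suffices to find suitable data arbitrarily close to those of $\Theta^\sharp$. We write $d=1-\tau$ and $d_1=1-\tau_1$.

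\subsection{The case $\sigma_*\ge0$}
By Lemma~\ref{lem:spectral}, we may choose $J=[u_-,u_+]$ with an eigenvalue in $\{\operatorname{Re}z\ge0\}$. Fix a small $\theta>0$. Moving the eigenvalue slightly to the right, we find $z$ with $\operatorname{Re}z>0$ and a solution $f_z$ of the ODE in \eqref{eq:eigen} with $\|f_z\|_\infty=1$ and inflow values at most $\theta$. On $[0,\tau_1]\times J$, the function
\[
f=\theta^{-1}(d_1/d)^zf_z(u)
\]
solves the linearized equation $\p_uf+\mu^\sharp\gamma\p_\tau f=\beta f$. Its inflow is at most $1$, and its final size is $\theta^{-1}$. We claim that it arises from data at $\tau=0$ that are bounded independently of $\theta$.

We extend $f$ to the right of $J$; the left is symmetric. Since $\mu^\sharp>0$ off $J$, there is $\tau'<1$, independent of $\tau_1$, such that the domain of dependence of $[0,\tau_1]\times J$ meets $\{u\ge u_++\theta\}$ only for $\tau\le\tau'$. Take $\tau_1$ so close to $1$ that $|f|\le1$ on $[0,\tau']\times J$. Using $u$ as the evolution variable, solve first on $[0,\tau_1]\times[u_+,u_++\theta]$ and then on $[0,\tau']\times[u_++\theta,\infty)$. Components that enter through the top or bottom are given the value zero.

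On the first rectangle $|f|\ls\theta^{-1}$, so each component changes by $O(1)$ along its characteristics. Components with $i<I_0$ are then $O(1)$ throughout, and those with $i>I_0$ are $O(1)$ for $\tau\le\tau'$. Since $\beta\in L^1(\R)$, Gr\"onwall's inequality in $u$ gives $|f|\ls1$ on the second rectangle. This proves the claim.

We take real or imaginary parts, and then cut off and mollify the data. This gives $f_0\in C_c^\infty$ with $|f_0|\ls1$ whose linear evolution has size $\gtrsim\theta^{-1}$ at time $\tau_1$. Now define nonlinear data by solving \eqref{eq:constraint} with $(\mu,\Phi,\phi)=(\mu^\sharp,\hat\Phi,\alpha f_0)$ at $\tau=0$, starting from $\Theta_0(-\infty)$. As $\alpha\to0$, the solution converges to $\Theta^\sharp$ on $[0,\tau_1]$, and $\phi/\alpha$ converges to the linear evolution of $f_0$. Since $\theta$ was arbitrary, (i) follows.

\subsection{Refocusing}
For (ii), choose $J$ and $\sigma$ with $0<\sigma<\min\{1,\sigma(J)\}$. For (iii), choose them with $1<\sigma<\sigma(J)$. Let $\eta,c,L,I,f_0$ be given by Proposition~\ref{prop:lower} with $k=0$. Fix a small $\kappa\ll\eta$, independent of $\chi$. Choose $\tau_0$ so close to $1$ that solutions of \eqref{eq:linear} with $h=0$ and $f(\tau_0)=f_0$ remain supported in $\operatorname{int}I$ for $\tau<1$, whenever $\mu\ge\mu^\sharp/2$ and $|D-\hat D|\le\eta$.

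Let $d_1=e^{-nL}(1-\tau_0)$ with $n$ large, and set
\[
e(\tau)=\alpha d^{-\sigma},\qquad\alpha=\begin{cases}d_1^{\sigma/2}&\text{if }\sigma<1,\\ \kappa d_1^{\sigma-1}&\text{if }\sigma>1.\end{cases}
\]
Then $\alpha\to0$ as $n\to\infty$. Define $\fe$ as in Lemma~\ref{lem:transport} on $[\tau_0,\tau_1]$, with $T=1$ and $\eps_1=\sqrt\alpha$. In both cases $\fe\ls\kappa$ for large $n$, and $\int_{\tau_0}^{\tau_1}\fe\to0$ by dominated convergence.

Let $\mathcal K$ be the set of continuous pairs $(\phi,\psi_0)$, defined on $[\tau_0,\tau_1]\times\R$ and on $\R$ respectively, such that $\phi$ is supported in $\{u\in I\}$, is Lipschitz in $\tau$, and
\[
|\phi|\le e(\tau),\qquad|\p_\tau\phi|\le\Lambda\exp(\Lambda\tau),\qquad|\psi_0-\Theta_0|\le\sqrt\alpha .
\]
We choose $\Lambda$ below. The set $\mathcal K$ is convex, and closed in the uniform norm. We define a map on it in three steps.

First, solve \eqref{eq:psi}--\eqref{eq:Phi} with data
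\begin{equation}\label{eq:tune}
\psi(\tau_0)=\psi_0,\qquad\Phi(\tau_0)=\hat\Phi,\qquad\mu(\tau_0)=\mu^\sharp(\tau_0)-E(\tau_1).
\end{equation}
This makes sense because $E$ does not depend on $\mu(\tau_0)$. By \eqref{eq:mu-formula} and $\mu^\sharp\ge d$,
\[
\mu=\mu_\flat\cdot\big[\mu^\sharp+E(\tau)-E(\tau_1)\big]=(1+O(\kappa))\mu^\sharp .
\]

Second, solve \eqref{eq:linear} with the coefficient \eqref{eq:beta}, with $h=0$, and with $f(\tau_0)=f_0$. The new $\phi$ is the positive multiple of $f$ for which $\sup|\phi|/e=1$. For large $n$ the factor is at most $1$, since $e(\tau_0)\to0$.

Third, the new $\psi_0$ solves the ODE \eqref{eq:constraint} at time $\tau_0$, with the old $\phi$ and with $\mu,\Phi$ from \eqref{eq:tune}, starting from $\Theta_0(-\infty)$. It is constant on each side of a fixed compact interval. It lies within $C\alpha\le\sqrt\alpha$ of $\Theta_0$ in $C^1$, with $C$ independent of $n$.

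It remains to check the Lipschitz bound. In this paragraph constants may depend on $n$ but not on $\Lambda$. We have $\mu\gtrsim1$, $|\p_\tau(\mu D^{-1})|\ls1$, and $|\p_\tau\tilde\beta|\ls1+|\p_\tau\phi|$. Differentiating the characteristic equations in $\tau$ gives
\[
|\p_\tau f|\ls1+\int_{\tau_0}^\tau\Lambda\exp(\Lambda\tau')\,d\tau'\ls\exp(\Lambda\tau),
\]
and \eqref{eq:linear} then bounds $\p_uf$. So for large $\Lambda$ the map sends $\mathcal K$ into a compact subset of itself. It is continuous, by compactness and uniqueness for the problems solved in each step.

Schauder's theorem provides a fixed point. There $\phi$ and $\psi_0$ are Lipschitz, and hence so are $\psi,\mu,\Phi$. By Lemma~\ref{lem:converse}, we obtain a $C^1$ solution of \eqref{eq:main} for $\tau_0\le t\le\tau_1$.

\subsection{Growth of the refocused solution}
The function $E(\tau_1,\cdot)$ has fixed compact support and tends to zero uniformly as $n\to\infty$. Thus our solution converges to $\Theta^\sharp$ in $C^1_x$ at the fixed time $\tau_0$. Solving backward, we obtain data at $t=0$ that converge in $C^1$ to those of $\Theta^\sharp$.

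As in \eqref{eq:verify}, the hypotheses of Proposition~\ref{prop:lower} hold because $\kappa\ll\eta$. Since $\sup d^\sigma|\phi|=\alpha$, there are $i$ and $u\in J$ such that
\[
|\phi^i(\tau,u)|\ge c\,\alpha d_1^{-\sigma}\qquad\text{for }\tau_1-cd_1\le\tau\le\tau_1 .
\]
If $\sigma<1$, the right side tends to infinity, as required for (ii).

If $\sigma>1$, the right side equals $c\kappa/d_1$, while $|\phi|\le\kappa/d_1$ and $|\psi-\Theta_0|\ls\kappa$. By \eqref{eq:psi}, the quantity $l^i(\Theta_0(u))\psi(\tau,u)$ changes by at least $c'\kappa-C\kappa^2$ over this time interval. The range of $\Theta_0$ is a compact arc of an integral curve of $r$. Hence $l^i(\Theta_0(u))(y-\Theta_0(u))=O(\kappa^2)$ for points $y$ of that range within $O(\kappa)$ of $\Theta_0(u)$. So at one end of the time interval, $\psi$ is at distance $\gtrsim\kappa$ from the range, provided $\kappa$ is small. This is (iii).

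Finally, we mollify the data. Both conclusions persist by continuous dependence in $C^1$ on $[0,\tau_1]$. \qed

\section{Explicit exponents}\label{sec:examples}

Let $R_v$ be the rotation of $\R^2$ by the angle $v$, and put
\[
\mathsf E=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\mathsf X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad M(v)=v+R_v\mathsf ER_{-v}.
\]
For $(v,U)\in\R\times\R^2$, consider
\begin{equation}\label{eq:example}
\p_tv+v\p_xv=0,\qquad\p_tU+M(v)\p_xU=0 .
\end{equation}
The eigenvalues are $v-1$, $v$, and $v+1$, and the middle field is uniformly genuinely nonlinear on $\R^3$. We consider simple waves $\Theta=(v,0)$.

\begin{proposition}\label{prop:example}
Let $J\subset K$ have length $\ell>0$.
\begin{enumerate}
\item For \eqref{eq:example}, we have $\sigma(J)=0$ if $\ell=1$, and otherwise
\[
\sigma(J)=\begin{cases}1-\cos\theta&\text{if }\ell=\theta/\sin\theta,\quad0<\theta<\pi,\\1-\cosh\theta&\text{if }\ell=\theta/\sinh\theta,\quad\theta>0.\end{cases}
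\]
Thus $\sigma(J)$ increases from $-\infty$ to $2$ with $\ell$, and it equals $1$ at $\ell=\pi/2$.
\item If $\sigma_*>-k$, there are smooth data for \eqref{eq:example}, arbitrarily close to $\Theta_0$ in $C^\infty$, for which $t_*=1$ and $\p_\tau^k\phi$ is unbounded on $\{\tau<1\}$.
\item The conservative system with flux $\nabla_{v,U}\big(v^3/6+U\cdot M(v)U/2\big)$ has the strictly convex entropy $v^2+|U|^2$ and is strictly hyperbolic near $U=0$. Its exponent $\sigma(J)$ exceeds that in \textup{(i)} by $1$. In particular, $\sigma_*>1$ if $\ell>1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) With the faster family listed first, $\phi=R_{-v}\p_xU$. Differentiating \eqref{eq:example} gives
\begin{equation}\label{eq:example-phi}
\mu\p_\tau\phi+\mathsf E\p_u\phi=-(\p_uv)(1+\mathsf X)\phi .
\end{equation}
So $\hat B=1+\mathsf X$ on $K$. On $J=[0,\ell]$, the problem \eqref{eq:eigen} reads
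\[
f_+'+(z-1)f_+=f_-,\qquad-f_-'+(z-1)f_-=f_+,\qquad f_+(0)=f_-(\ell)=0 .
\]
For the stated value of $z$, it is solved by $f_-(u)=f_+(\ell-u)$ with $f_+=u$, $\sin(\theta u/\ell)$, or $\sinh(\theta u/\ell)$, respectively. These components are positive except for simple zeros at the inflow ends. Hence a multiple of this eigenfunction dominates the modulus of any other. Since $\cS_J$ preserves positivity, no eigenvalue has larger real part.

(ii) Choose $J$ with $\sigma(J)>-k$, and let $v$ be the wave $\Theta^\sharp$ of Section~\ref{sec:unstable}. Equation \eqref{eq:example-phi} is linear, and $\mu$ is affine in $\tau$. So $f=\p_\tau^k\phi$ solves \eqref{eq:linear} with $h=0$ and $\tilde\beta=\beta-k\hat\lambda'\gamma$. Take $\tau_0$ close to $1$. By solving $k$ linear ODEs in $u$, we can choose $\phi(\tau_0)$ smooth so that $f(\tau_0)$ is the function $f_0$ of Proposition~\ref{prop:lower}. (Its proof allows $I$ to be taken as close to $J$ as we wish, so Condition~\ref{cond} holds.) That proposition shows that $f$ is unbounded as $\tau\nearrow1$. Now cut off $\phi(\tau_0)$ far from $I$, integrate to find $U$, solve back to $t=0$, and multiply $U$ by a small constant.

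(iii) The flux Jacobian is symmetric, and it equals $\operatorname{diag}(v,M(v))$ at $U=0$. To first order in $U$ we have $\p_tU+\p_x(MU)=0$, so $y=R_{-v}U$ solves \eqref{eq:example-phi}. By \eqref{eq:psi}, $\phi=-\mathsf E\p_\tau y$ to first order. Differentiating \eqref{eq:example-phi} in $\tau$, we find $\hat B=\mathsf E(2+\mathsf X)\mathsf E$ on $K$.
\end{proof}

Part (ii) applies for some $k$ however short the focusing interval is. So for intermediate waves, the smallness parameters in the $C^k$ estimate of \cite[\S4.2]{ACG} must be allowed to depend on $k$, although they are stated there independently of $k$. The cause is the last term in \eqref{eq:commuted}, which is of top order and is not small.

\section{A shock that disappears}\label{sec:global}

We now prove Theorem~\ref{thm:global}. Apart from the rotations $R_\vartheta$, the notation of this section is its own.

\subsection{The system}
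Fix three smooth nondecreasing functions on $\R$:
\begin{itemize}
\item $h$, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$;
\item $\varpi$, equal to $0$ on $(-\infty,1]$ and to $\pi$ on $[2,\infty)$;
\item $\chi$, odd and bounded, with $\chi(y)=2y$ for $|y|\le4^{12}$.
\end{itemize}
For $V=(v,a)\in\R^2$, let $f_0(V)=(v^2/2,5a)$ and $f(V,\vartheta)=R_\vartheta f_0(R_{-\vartheta}V)$. Thus $f(V,0)=f_0(V)$ and $f(V,\pi)=(-v^2/2,5a)$. Given a small $\nu>0$, our system for $\psi=(V,p,q)$ is
\begin{equation}\label{eq:system}
\p_tV+\nu\p_xf(V,\vartheta)=0,\qquad\p_tp+\p_xP=0,\qquad\p_tq-\p_xQ=0,
\end{equation}
where
\[
P=p+2h(v)\chi(q),\qquad Q=q+2h(-v)\chi(p),\qquad\vartheta=\varpi(P+Q).
\]
We take $\mathcal U=\{v^2+a^2<16,\ |p|,|q|<4\sup\chi\}$.

\begin{lemma}\label{lem:hyperbolic}
For small $\nu>0$, the system \eqref{eq:system} is uniformly strictly hyperbolic on $\mathcal U$, and its second field is uniformly genuinely nonlinear. Its eigenvalues and an eigenbasis extend smoothly to $\nu=0$.
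\end{lemma}

\begin{proof}
For each $v$, one of $h(v)$ and $h(-v)$ vanishes. So $(p,q)\mapsto W=(P,Q)$ is a triangular diffeomorphism. In the variables $(V,W)$ the advection matrix is
\[
\begin{pmatrix}\nu f_V&\nu f_W\\O(\nu)&\mathsf M+O(\nu)\end{pmatrix},
\]
where $\mathsf M$ is triangular with eigenvalues $\pm1$. The two eigenvalues near $0$ belong to an invariant plane that is smooth in $\nu$ and within $O(\nu)$ of the $V$-plane. On it the matrix acts as $\nu(f_V+O(\nu))$.

The eigenvalues of $f_V$ are $V\cdot R_\vartheta e_1\in[-4,4]$ and $5$, and the first has eigenvector $R_\vartheta e_1$. Since $\vartheta$ depends only on $W$, we obtain $\nabla\lambda_2\cdot r_2=\nu(1+O(\nu))$.
\end{proof}

It is convenient to replace $(p,q)$ by $y_+=p+h(v)\chi(q)$ and $y_-=q+h(-v)\chi(p)$. Near the support of $h(v)$ we have $y_-=q$ and $(\p_t-\p_x)q=0$, and symmetrically for $h(-v)$. The last two equations in \eqref{eq:system} are therefore equivalent to
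\begin{equation}\label{eq:y}
(\p_t\pm\p_x)y_\pm=\chi(y_\mp)\,(\p_t\mp\p_x)h(\pm v).
\end{equation}
Moreover,
\begin{equation}\label{eq:PQ}
P+Q=y_++y_-+h(v)\chi(y_-)+h(-v)\chi(y_+).
\end{equation}

\subsection{The profiles}

\begin{lemma}\label{lem:profiles}
There are smooth even functions $n$ and $n_\delta$ on $[-3,3]$, for small $\delta>0$, with the following properties. They equal $1$ on $[-1,1]$, are nonincreasing on $[0,3]$, and are positive except for simple zeros at $\pm3$. For every $k$, the $n_\delta$ are bounded in $C^k$, and $(\delta/n_\delta+1-\delta)^{-1}\to n$ in $C^k$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Choose smooth even functions $\zeta$ and $G$ on $(-3,3)$, monotone on $[0,3)$, as follows. The function $\zeta$ equals $1$ on $[-1,1]$ and is positive exactly on $(-2,2)$. The function $G\ge0$ is positive exactly where $|v|>2$ and equals $1/(3-|v|)$ near $\pm3$. Near $|v|=2$, both equal $\exp\big(-1/\big||v|-2\big|\big)$ where they are positive. Put
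\[
n=\frac1{1+G},\qquad n_\delta=\zeta+\frac{(1-\zeta)\delta}{G+\sqrt\delta}.
\]
With $m=\delta^{-1/2}$, we have
\[
\frac\delta{n_\delta}=\frac{\sqrt\delta}{1+(m-1)\zeta}\ \text{ for }|v|\le2,\qquad n_\delta=\frac{\sqrt\delta}{1+mG}\ \text{ for }|v|\ge2 .
\]
It suffices to show that these two expressions tend to zero in $C^k$. This is clear away from $|v|=2$. Near that set, each $Z\in\{\zeta,G\}$ satisfies $|Z^{(j)}|\ls Z^{1-1/(2k)}$ for $1\le j\le k$. Hence $m|Z^{(j)}|/(1+mZ)\ls m^{1/(2k)}$. By the chain rule, both expressions are $O(\sqrt{\delta m})=O(\delta^{1/4})$ in $C^k$.
\end{proof}

Let $\Theta=(v,0,0,0)$, where $\p_tv+\nu v\p_xv=0$ and the initial profile solves $v'=-n(v)/\nu$ with $v(0)=0$. This is a simple wave of the second family that breaks at time $1$.

We construct the perturbed solutions in magnified coordinates, in which the fan has unit width at $t=0$. Let $v_\delta$ solve $v_\delta'=-n_\delta(v_\delta)$ with $v_\delta(0)=0$. Then $v_\delta(x)=-x$ on $[-1,1]$, and uniformly in $\delta$,
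\begin{equation}\label{eq:profile}
-1\le v_\delta'<0,\qquad|v_\delta^{(k)}|\ls_k|v_\delta'|\ \ (k\ge1),\qquad|xv_\delta'|\le3 .
\end{equation}
The last bound holds because $|x|=\int_0^{|v_\delta|}dz/n_\delta(z)\le3/n_\delta(v_\delta)$.

\begin{proposition}\label{prop:eternal}
There is $\nu>0$ such that for all small $\delta$, the system \eqref{eq:system} has a smooth solution on $\R^{1+1}$ with $V(0,\cdot)=(v_\delta,0)$ that is given by Step~1 below for $t\le0$. Its values lie in a compact subset of $\mathcal U$ independent of $\delta$.
\end{proposition}

\begin{proof}
All estimates below are uniform in $\delta$, and $o(1)$ refers to $\nu\to0$.

\smallskip
\noindent\emph{Step 1: growth for $t\le0$.}
Let $a=0$, and let $v$ solve $\p_tv+\nu v\p_xv=0$ with $v(0,\cdot)=v_\delta$. It is smooth for $t\le0$, and it equals $-x/(1-\nu t)$ where $|v|\le1$. Define
\begin{equation}\label{eq:mode}
y_\pm=\tfrac1{20}\big(1-\nu(t\mp x)\big)^{-\kappa/\nu}\omega(\pm v),\qquad\omega(v)=2\int_v^\infty h'(z)\Big(\frac{1-\nu z}{1+\nu z}\Big)^{\kappa/\nu-1}dz,
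\end{equation}
with $y_\pm=0$ where $\pm v\ge\frac12$. Here $\kappa>\nu$ is the unique number with $\omega(0)=1$, so that $\omega=1$ on $(-\infty,\frac14]$. As $\nu\to0$, it converges to the root $\kappa_0\in[\log2,\log4]$ of $2\int h'(z)e^{-2\kappa_0z}dz=1$, and $\omega$ converges to a limit $\omega_0$.

In the fan, $1-\nu(t\mp x)=(1-\nu t)(1\mp\nu v)$ and $(\p_t\pm\p_x)v=(\nu v\mp1)/(1-\nu t)$. Substitution shows that \eqref{eq:mode} solves \eqref{eq:y} with $\chi(y)=2y$. For $t\le0$ we have $0\le y_\pm\le\frac1{10}+o(1)$. So $P+Q<1$ and $\vartheta=0$, and we have a solution of \eqref{eq:system}.

\smallskip
\noindent\emph{Step 2: the strip $0\le t\le11$.}
For $\nu=0$, the system has the explicit solution
\[
V=(v_\delta(x),0),\qquad y_\pm=\tfrac1{20}e^{\kappa_0(t\mp x)}\omega_0(\mp x).
\]
It stays in the range where $\chi$ is linear, and all its derivatives are bounded uniformly in $\delta$. The data from Step~1 converge to its data in every $C^k$. By Lemma~\ref{lem:hyperbolic}, the system is smoothly diagonalizable uniformly in $\nu\ge0$, so solutions depend continuously on the data and on $\nu$. For small $\nu$, our solution therefore extends to $t=11$ and is $o(1)$-close to the explicit one in $C^3$. Since $2^{13/2}/20>4$, we obtain
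\begin{equation}\label{eq:middle}
\p_xv<0\ \text{ for }|x|\le4,\qquad y_\pm>4\ \text{ where }\pm v\le\tfrac14\text{ and }t\mp x\ge\tfrac{13}2-o(1).
\end{equation}

For $x\ge1$ we have $v<-\frac12$, so the sources in \eqref{eq:y} vanish. There $y_-=0$ and $y_+=Y(t-x)$ for a function $Y$ on $(-\infty,10]$. Hence $\vartheta=\vartheta_+(t-x)$, where $\vartheta_+$ is bounded in $C^3$, vanishes on $(-\infty,-1]$, and equals $\pi$ on $[\frac{13}2,10]$.

\smallskip
\noindent\emph{Step 3: the outgoing layers.}
We next solve $\p_tV+\nu\p_xf(V,\vartheta_+(t-x))=0$ in the half-plane $s:=t-x\le8$.

For $s\le-1$ we use the Burgers solution from Step~1. Its characteristic from $(0,\xi)$ meets the line $t-x=s$ where
\[
x+s=\frac{\xi+s}{1-\nu v_\delta(\xi)} .
\]
By \eqref{eq:profile}, $dx/d\xi=1+O(\nu)$ and $d^2x/d\xi^2=O(\nu)$, both when $s=-1$ and when $\xi\ge-s\ge1$. The latter case covers $t\ge0$. So the Burgers solution is smooth for $s\le-1$, and its trace $w(x)$ on $s=-1$ satisfies $w'<0$ and $|w''|\ls|w'|\ls1$.

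For $-1\le s\le8$ we use the coordinates $(s,x)$ and the unknown $Z=V-\nu f(V,\vartheta_+(s))$. The equation becomes
\[
\p_sZ+\nu\p_x\tilde f(Z,s)=0 .
\]
Here $\tilde f$ is bounded in $C^3$ and does not depend explicitly on $x$, and $\p_Z\tilde f$ has uniformly separated real eigenvalues. In its eigenbasis, $\p_xZ$ and $\p_x^2Z$ obey transport equations with speeds $O(\nu)$. Their right sides are $O(|\p_xZ|+|\p_x^2Z|)$ as long as $\nu|\p_xZ|^2\le1$. Since $|w''|\ls|w'|$, the weight $|w'|$ changes by a bounded factor over unit distances. For small $\nu$, Gr\"onwall's inequality thus gives existence up to $s=8$, together with
\[
|\p_xZ|+|\p_x^2Z|\ls|w'(x)| .
\]
The equation now yields $|\p_sZ|+|\p_s\p_xZ|\ls\nu|w'|$. Hence
\begin{equation}\label{eq:layer}
V=(w,0)+O(\nu),\qquad\p_xv\big|_s=(1+O(\nu))w'<0 .
\end{equation}

This $2\times2$ system has speeds $O(\nu)$. So $V$ agrees with the solution of Step~2 where $x\ge2$, $0\le t\le11$, and $s\le8$. Throughout $\{x\ge2,\ t\ge0,\ s\le8\}$ we have $v<-\frac12$. Thus $V$, $y_+=Y(s)$, and $y_-=0$ solve \eqref{eq:system} there. We treat $x\le-2$ in the same way.

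\smallskip
\noindent\emph{Step 4: rarefaction.}
We now have a solution below and slightly beyond the curve
\[
\Sigma=\{t=7+\max(|x|,3)\}.
\]
Near $\Sigma$ we have $\vartheta=\pi$. By \eqref{eq:middle} and \eqref{eq:layer}, $v$ has negative derivative along $\Sigma$. Above $\Sigma$, we continue $V$ by
\[
\p_tv-\nu v\p_xv=0,\qquad\p_ta+5\nu\p_xa=0 .
\]
The speed $-\nu v$ increases along $\Sigma$, so the characteristics spread. Thus $V$ is smooth for all time, with $\p_xv<0$ above $\Sigma$. With this $v$, \eqref{eq:y} is a semilinear system with Lipschitz nonlinearity. It has a global smooth solution, which agrees with the previous one below $\Sigma$. It remains to check that $P+Q\ge2$ above $\Sigma$, so that indeed $\vartheta=\pi$ there.

For $t\ge0$, the zone $\{|v|\le\frac12\}$ lies in $\{|x|\le1+\nu t\}$, and its two edges lie on opposite sides of $x=0$. In this zone $\p_xv<0$ and $|\p_tv|\ls\nu|\p_xv|$. So each ray of speed $\pm1$ crosses it at most once, and along such a ray \eqref{eq:y} reads
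\begin{equation}\label{eq:gain}
dy_\pm=(1+O(\nu))\,\chi(y_\mp)\,h'(\pm v)\,|dv| .
\end{equation}
It follows that $0\le y_\pm\le2\sup\chi$. Hence the solution stays in a fixed compact subset of $\mathcal U$.

We claim that $y_\pm\ge3$ where $t\ge7$ and $-\frac12\le\pm v\le\frac14$. For $t\le10$ this follows from \eqref{eq:middle}. Suppose it holds up to some time $t\ge10$, and consider such a point at that time. The backward ray of speed $\pm1$ crosses all of $\{\frac14\le\pm v\le\frac12\}$ after time $t-2-2\nu t\ge7$. There $\chi(y_\mp)\ge6$, so \eqref{eq:gain} gives $y_\pm\ge6-O(\nu)>4$. The claim follows by continuity.

Finally, take a point above $\Sigma$ with $\pm v<-\frac12$. Its backward ray of speed $\pm1$ has $t\mp x\ge7$, so it meets the edge $\{\pm v=-\frac12\}$ at a time at least $7$. Along this segment $y_\pm$ is constant. Therefore $\max(y_+,y_-)\ge3$ everywhere above $\Sigma$, and \eqref{eq:PQ} gives $P+Q\ge3$.
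\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}
Fix $\nu$, and let $\psi$ be the solution from Proposition~\ref{prop:eternal}. Define $t_\delta<0$ by $1-\nu t_\delta=1/\delta$, and set
\[
\psi_\delta(t,x)=\psi\Big(t_\delta+\frac t{\nu\delta},\ \frac x{\nu\delta}\Big).
\]
This is a global smooth solution of \eqref{eq:system}. By the method of characteristics, its initial $v$-profile solves
\[
v'=-\nu^{-1}\big(\delta/n_\delta(v)+1-\delta\big)^{-1},\qquad v(0)=0 .
\]
By Lemma~\ref{lem:profiles}, it converges locally uniformly to the profile of $\Theta$. The convergence is uniform because the profiles are monotone with common limits at $\pm\infty$. The ODE then gives uniform convergence of all derivatives. Also, $a=0$ initially, and \eqref{eq:mode} becomes
\[
y_\pm=\tfrac1{20}\,\delta^{\kappa/\nu}(1\pm x)^{-\kappa/\nu}\omega(\pm v),
\]
which is supported in $\{\pm x\ge-\nu/2\}$. These functions tend to zero in every $C^k$. This proves (i).

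For (ii), take $X\gg T$. Multiply $\Theta_0$ and $\psi_\delta(0,\cdot)$ by an even cutoff that equals $1$ on $[-X,X]$ and is nonincreasing in $|x|$. The cutoff does not increase the compression of the simple wave, which therefore still breaks at time $1$. All speeds are less than $2$ in absolute value. So on $[0,T]\times\{|x|\le X-2T\}$, the truncated perturbed data have the solution $\psi_\delta$.

In $\{|x|\ge X/2\}$, the compression of the truncated wave is exponentially small in $X$. So its evolution is smooth on the corresponding domain of determinacy until time $T$. By continuous dependence, the same holds for the perturbed data when $\delta$ is small. The two regions overlap and cover $[0,T]\times\R$, and the solutions agree on the overlap. \qed

\end{document}
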